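\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\def\Gspace{{\mathfrak G}}
\def\opB{\widehat{B}}
\def\e{\epsilon}
\def\tr{{\rm Tr}}
\def\bra{\big\langle}
\def\ket{\big\rangle}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\frH{{\mathfrak H}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cW{{\mathcal W}}
\def\tnu{\widetilde\nu}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\parskip=8pt

\title[Higher order energy conservation for GP hierarchies]
{A short proof of higher order energy conservation for Gross-Pitaevskii hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the energy subcritical cubic and quintic Gross-Pitaevskii (GP) hierarchies
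on $\R^d$, with interactions of either sign. We give a short proof of the theorem of
Chen and Pavlovi\'c that the higher order energy functionals are conserved along
solutions consisting of admissible density matrices in the energy space.
Apart from Sobolev embedding, the proof quotes only the quantum de Finetti theorem and one
non-endpoint Strichartz estimate for the free Schr\"odinger group. It uses no uniqueness
theorem, no Duhamel combinatorics, and no result on the nonlinear Schr\"odinger equation.
We also recover the accompanying a priori bounds and the global well-posedness theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Gross-Pitaevskii hierarchy is an infinite linear system for the marginal density
matrices of a Bose gas in the limit of infinitely many particles. Its factorized
solutions are governed by the nonlinear Schr\"odinger equation (NLS), and it is central to
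the derivation of the NLS from many body quantum dynamics by Erd\H{o}s, Schlein and Yau,
\cite{esy}.

\subsection{The Cauchy problem for GP hierarchies}

Uniqueness for the cubic hierarchy in $\R^3$ was proved in \cite{esy} in spaces of trace
class type. Klainerman and Machedon, \cite{km}, proved it in spaces of Hilbert-Schmidt
type under a space-time bound, by means of their board game argument. Local
well-posedness in the latter setting is due to Chen and Pavlovi\'c, \cite{cp1}, and the
energy per particle was studied in \cite{cpt}.

In \cite{cp}, Chen and Pavlovi\'c introduced the higher order energy functionals
$\bra\cK^{(m)}\ket_\Gamma$, $m\in\N$. Their main theorem, \cite[Theorems 3.1 and 4.1]{cp},
asserts that these are bounded and conserved. They deduced a priori $H^1$ bounds, and
global well-posedness on the condition that the solution stays positive semidefinite.
Chen and Taliaferro, \cite{ct}, later removed that condition.

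\subsection{Earlier proofs of higher order energy conservation}

The proof in \cite{cp} splits the time derivative of $\bra\cK^{(m)}\ket_{\Gamma(t)}$ into four
groups of kernels, checks their cancellation on unit cubes in frequency space, and sums
over the cubes. Boundedness comes from a Sobolev inequality for density matrices.
The delicate point in any such argument is the removal of the frequency localization:
already for a factorized solution with $H^1$ regularity, the individual terms of the derivative
need not be finite. The interchange of the sum with the time derivative is not discussed in \cite{cp}.

A second route uses the quantum de Finetti theorem, under which
$\bra\cK^{(m)}\ket_\Gamma$ becomes the $m$-th moment of the NLS energy,
\cite{chps2,ct}. One proves that every solution of the hierarchy is an average of NLS
solutions, and then invokes energy conservation for the NLS; see \cite{mnps} for
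conservation laws obtained in this way. The first step is the unconditional uniqueness
theorem. In \cite{chps1,htx} it rests on the board game and on multilinear estimates organized by trees.
In the work of Ammari, Liard and Rouffort, \cite{alr}, it rests on a superposition
principle for Liouville equations in infinite dimensions, and on the uniqueness of weak
solutions of the NLS. The latter method was recently applied in the energy critical
case in \cite{chs}.

\subsection{Main results of this paper}

We show that the conservation law can be proved without identifying the solution.
The hierarchy is a chain rule for the de Finetti measures
(Lemma \ref{lm-chain}), and we insert two explicit functions into it.
\begin{enumerate}
\item
The first is a power of the energy of a mollified function. Its derivative is a single
commutator term, whose main part is $\e^{-2}$ times a cubic expression in increments
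at the mollification scale $\e$.
\item
The second is the cube of the Strichartz norm of the \emph{free} evolution of such an
increment. It shows that the cubic expression has time integral $o(\e^2)$
(Lemma \ref{lm-st}).
\end{enumerate}
This proves conservation for all $m$, both nonlinearities, both signs and all subcritical dimensions
at once (Section \ref{sec-cons}). The a priori bounds reduce to scalar inequalities
(Section \ref{sec-apriori}). A third function in the same chain rule gives the uniqueness
of global solutions (Section \ref{sec-gwp}). The NLS flow appears only in that last section.

Several ingredients are borrowed. Lemma \ref{lm-dF} is essentially contained in
\cite{chps1,chps2,ct}, and Lemma \ref{lm-chain} is a form of the passage from hierarchies to Liouville
equations in \cite{alr}; we prove both. Step (1) is the commutator method of
Constantin, E and Titi for Onsager's conjecture, \cite{cet}, with Taylor's formula as in
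\cite{gms}, and at critical regularity as in \cite{ccfs}. Fjordholm and Wiedemann,
\cite{fw}, obtained a criterion of this kind for statistical solutions of the Euler equations.
In those works the smallness of the increments is a hypothesis. What we add is step (2),
which derives it from the hierarchy itself. The resulting bound is analogous to the Strichartz
estimates with loss of derivatives of Burq, G\'erard and Tzvetkov, \cite{bgt}.

\section{Definition of the model}

We use the setting of \cite{cp}. Throughout, $\mu\in\R$, $k_p:=1+\frac p2$, and
$p\in\{2,4\}$ is energy subcritical. That is, $p=2$ and $d\leq3$, or $p=4$ and $d\leq2$. We put
\[
 f(z):=|z|^pz\,,\qquad U(t):=e^{it\Delta}\,,\qquad r:=\tfrac{18}5\,,
\]
and write $\|\cdot\|_a$ for the norm of $L^a(\R^d)$. The inner product
$\langle\cdot,\cdot\rangle$ is linear in its second argument. By Sobolev embedding,
\begin{equation}\label{eq-sob}
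 H^1\subset L^a\qquad\text{for }a\in\{\,r\,,\ p+2\,,\ 2p+2\,,\ 6(p-1)\,\}\,.
\end{equation}
In particular, $f:H^1\to L^2$ is continuous, and bounded on bounded sets.

\subsection{The spaces of marginal density matrices}

As in \cite[Section 2.1]{cp}, $\Gspace$ is the set of sequences
$\Gamma=(\gamma^{(k)})_{k\in\N}$ of operators on the symmetric subspaces of
$L^2(\R^{dk})$ with $\gamma^{(k)}\geq0$ and $\tr\,\gamma^{(k)}=1$. Such a sequence is
\emph{admissible} if $\gamma^{(k)}=\tr_{k+1}\gamma^{(k+1)}$ for all $k$.
With $S^{(k)}:=\prod_{j=1}^k\langle\nabla_{x_j}\rangle\langle\nabla_{x_j'}\rangle$ acting
on kernels, and $0<\xi<1$, let
\[
 \|\Gamma\|_{\cH^1_\xi}:=\sum_{k\geq1}\xi^k\,\|S^{(k)}\gamma^{(k)}\|_{L^2}\,,\qquad
 \|\Gamma\|_{\frH^1_\xi}:=\sum_{k\geq1}\xi^k\,\tr\,|S^{(k)}\gamma^{(k)}|\,.
\]
The spaces $\frH^1_\xi\subset\cH^1_\xi$ consist of those $\Gamma\in\Gspace$ for which the
respective norm is finite.

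Positivity is thus a standing assumption. It is not repeated in the statement of
\cite[Theorem 4.1]{cp}, but it is part of the definition of the space there, and the
proof there uses that the eigenvalues lie in $[0,1]$. Our proof uses it as well, and we make no
claim of conservation for sign-indefinite sequences.

\subsection{The GP hierarchy and the higher order energy functionals}

Let $B^+_{j;\ell+1,\dots,\ell+\frac p2}$ be the operator which sets the variables
$x_i,x_i'$, $\ell<i\leq\ell+\frac p2$, of a kernel equal to $x_j$. The operator
$B^-_{j;\ell+1,\dots,\ell+\frac p2}$ sets them equal to $x_j'$. Such restrictions are
understood as limits of the restrictions of mollified kernels. Put
\[
 B^\pm_{k+\frac p2}:=\sum_{j=1}^kB^\pm_{j;k+1,\dots,k+\frac p2}\,,\qquad
 \opB^\pm\Gamma:=\big(B^\pm_{k+\frac p2}\gamma^{(k+\frac p2)}\big)_{k\in\N}\,,
\]
and $U^{(k)}(t)\gamma:=U(t)^{\otimes k}\gamma\,U(-t)^{\otimes k}$. The $p$-GP hierarchy, in
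integral form, is
\begin{equation}\label{eq-GP}
 U^{(k)}(-t)\gamma^{(k)}(t)=\gamma^{(k)}(0)-i\mu\int_0^tU^{(k)}(-s)
 \big(B^+_{k+\frac p2}-B^-_{k+\frac p2}\big)\gamma^{(k+\frac p2)}(s)\,ds
\end{equation}
for $k\in\N$, where the integral is taken weakly. By an \emph{admissible solution} on an interval
$I\ni0$ we mean a solution of \eqref{eq-GP} such that, for some $0<\xi_0<1$, every
$\Gamma(t)$ is an admissible element of $\cH^1_{\xi_0}$. This includes the
solutions in $\frH^1_{\xi_0}$ of \cite[Theorem 4.1]{cp}. No space-time bound is assumed.

The functionals of \cite{cp} are
\[
 \bra\cK^{(m)}\ket_\Gamma:=\tr\big(K_1K_{k_p+1}\cdots K_{(m-1)k_p+1}\gamma^{(mk_p)}\big)\,,
\]
where
\[
 K_\ell:=\frac12(1-\Delta_{x_\ell})\,\tr_{\ell+1,\dots,\ell+\frac p2}
 +\frac\mu{p+2}\,B^+_{\ell;\ell+1,\dots,\ell+\frac p2}\,.
\]

\subsection{Two classical results}

The quantum de Finetti theorem, \cite{st,hm}, in the form given in \cite{lnr}, states that for
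every admissible $\Gamma\in\Gspace$ there is a unique Borel probability measure $\nu$ on the
unit sphere of $L^2(\R^d)$, invariant under $\phi\mapsto e^{i\theta}\phi$, with
\begin{equation}\label{eq-dF}
 \gamma^{(k)}=\int(|\phi\rangle\langle\phi|)^{\otimes k}\,d\nu(\phi)
 \qquad\text{for all }k\in\N\,.
\end{equation}

We call $(q,b)$ a Strichartz pair if $2<q\leq\infty$ and $\frac2q+\frac db=\frac d2$. For such a pair,
$\|U(t)v\|_{L^q_tL^b_x}\leq C\|v\|_2$, see \cite[Theorem 2.3.3]{caz}. The pair
$(\frac9d,r)$ has $\frac9d\geq3$, so H\"older's inequality in time gives
\begin{equation}\label{eq-str}
 \int_0^T\|U(t)v\|_r^3\,dt\leq C_T\,\|v\|_2^3\,.
\end{equation}

\section{Statement of the main theorems}

Fix $\sigma\geq1$ and $C_0$ such that
\begin{equation}\label{eq-GN}
 \|\phi\|_{p+2}^{p+2}\leq C_0\|\phi\|_{H^1}^{2\sigma}\qquad\text{whenever }\|\phi\|_2=1\,,
\end{equation}
and let $\Lambda:=1+\frac{2|\mu|}{p+2}C_0$. By the Gagliardo-Nirenberg inequality, every
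$\sigma\geq\max\{1,\frac{dp}4\}$ is allowed, and in particular $\sigma=k_p$.
The first theorem is the main one.

\begin{theorem}\label{thm-main}
Let $\Gamma$ be an admissible solution on $I$. Then the higher order energy functionals
are finite, and
\begin{equation}\label{eq-cons}
 \bra\cK^{(m)}\ket_{\Gamma(t)}=\bra\cK^{(m)}\ket_{\Gamma(0)}
 \qquad\text{for all }m\in\N\,,\ t\in I\,.
\end{equation}
If $\Gamma(s)\in\frH^1_{\xi'}$ for some $s\in I$, and
\begin{equation}\label{eq-xi}
 0<\xi\leq\Lambda^{-1}(\xi')^\sigma\,,
\end{equation}
then for all $t\in I$,
\begin{equation}\label{eq-series}
 \sum_{m\geq1}(2\xi)^m\,\big|\bra\cK^{(m)}\ket_{\Gamma(t)}\big|\leq\|\Gamma(s)\|_{\frH^1_{\xi'}}\,.
\end{equation}
\end{theorem}

The choices $s=t$ and $s=0$ give the two bounds in \cite[Theorem 3.1]{cp}; see
Remark \ref{rem-const} concerning \eqref{eq-xi}.
The next two theorems correspond to \cite[Theorems 3.2, 3.3 and 3.5]{cp}. They concern the
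following cases:
\begin{itemize}
\item[(a)] the defocusing case $\mu\geq0$, where we put $\xi_*:=\Lambda^{-1}(\xi')^\sigma$;
\item[(b)] the focusing, $L^2$ subcritical case $\mu<0$, $p<\frac4d$, where we take $\sigma=1$ and put
$\xi_*:=(2+\frac14\mu^2)^{-1}\xi'$.
\end{itemize}

\begin{theorem}\label{thm-apriori}
Assume (a) or (b), and let $\Gamma$ be an admissible solution on $I$ with
$\Gamma(0)=\Gamma_0\in\frH^1_{\xi'}$. Then
\begin{equation}\label{eq-apriori}
 \|\Gamma(t)\|_{\frH^1_\xi}\leq\|\Gamma_0\|_{\frH^1_{\xi'}}
 \qquad\text{for all }t\in I\,,\ 0<\xi\leq\xi_*\,.
\end{equation}
Moreover,
\begin{equation}\label{eq-sandwich}
 \|\Gamma(t)\|_{\frH^1_\xi}\leq\sum_{m\geq1}\Big(\frac{2\xi}D\Big)^m\bra\cK^{(m)}\ket_{\Gamma_0}
 \leq\|\Gamma_0\|_{\frH^1_{\xi'}}
\end{equation}
holds in case (a) for $D=1$ and $\xi\leq\xi_*$, and in case (b) whenever
$0<D\leq1-\frac12|\mu|C_0$ and $\xi\leq D\xi'$.
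\end{theorem}

Let $\cW^1(I,\xi)$ be the class, used in \cite{cp1,cp}, in which
$\|\Gamma(t)\|_{\cH^1_\xi}\in L^\infty(I)$ and $\|\opB^\pm\Gamma(t)\|_{\cH^1_\xi}\in L^2(I)$.

\begin{theorem}\label{thm-gwp}
Assume (a) or (b), and let $\Gamma_0\in\frH^1_{\xi'}$ be admissible. Then there is exactly one
admissible solution on $\R$ with $\Gamma(0)=\Gamma_0$. It satisfies \eqref{eq-apriori}, and it
belongs to $\cW^1(I,\xi)$ for every bounded interval $I$ and every $\xi<\xi_*$.
\end{theorem}

\begin{remark}\label{rem-const}
Two of the constants printed in \cite{cp} need to be corrected.

The argument in \cite[Section 6.1]{cp} compares $\bra\cK^{(m)}\ket_\Gamma$ with the norm of
$\gamma^{(mk_p)}$, and so it yields \eqref{eq-xi} with $\sigma=k_p$. The condition printed there
has the form $\xi\leq c\,\xi'$. A condition of that form is sufficient if $dp\leq4$, since we
may take $\sigma=1$. It is not sufficient if $dp>4$. Indeed, let $\mu=1$, take factorized data built on
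$\phi_\lambda=\lambda^{d/2}\phi(\lambda\,\cdot)$ with $\|\phi\|_2=1$, and let
$\xi'=\frac12\|\phi_\lambda\|_{H^1}^{-2}$. Then $\|\Gamma_0\|_{\frH^1_{\xi'}}=1$, while
$\xi'\bra\cK^{(1)}\ket_{\Gamma_0}$ grows like $\lambda^{dp/2-2}$ as $\lambda\to\infty$.

Also, the weight $2D\xi$ in \cite[Theorem 3.3]{cp} should be $2\xi/D$, with $D$ in place of
$1/D$ in the condition on $\xi$. Factorized data again show this, because $D<1$ there.
\end{remark}

\section{Higher order energy conservation}\label{sec-cons}

In this section we prove \eqref{eq-cons}. For $\phi\in H^1$, let
\[
 E(\phi):=\frac12+\frac12\|\nabla\phi\|_2^2+\frac\mu{p+2}\|\phi\|_{p+2}^{p+2}\,.
\]
We fix a smooth $\eta\geq0$ of integral one, supported in the unit ball, and define
$J\phi=J_\e\phi:=\int\eta(y)\,\phi(\cdot-\e y)\,dy$.

\subsection{The hierarchy as a chain rule}

\begin{lemma}\label{lm-dF}
Let $\Gamma\in\cH^1_\xi$ be admissible, with de Finetti measure $\nu$. Then
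$\|\phi\|_{H^1}^2\leq\xi^{-1}$ for $\nu$-almost every $\phi$, and
\begin{equation}\label{eq-moments}
 \tr\,|S^{(k)}\gamma^{(k)}|=\int\|\phi\|_{H^1}^{2k}\,d\nu\,,\qquad
 \bra\cK^{(m)}\ket_\Gamma=\int E(\phi)^m\,d\nu\,.
\end{equation}
Moreover,
\begin{equation}\label{eq-B}
 B^+_{j;k+1,\dots,k+\frac p2}\gamma^{(k+\frac p2)}
 =\int|\phi(x_j)|^p\prod_{i=1}^k\phi(x_i)\overline{\phi(x_i')}\;d\nu
\end{equation}
in $L^2(\R^{2dk})$, and likewise for $B^-$, with $|\phi(x_j')|^p$.
\end{lemma}

\begin{proof}
For $a\in L^2$,
\[
 \int|\langle a,\phi\rangle|^{2k}\,d\nu=\langle a^{\otimes k},\gamma^{(k)}a^{\otimes k}\rangle
 \leq\|a\|_{H^{-1}}^{2k}\,\xi^{-k}\,\|\Gamma\|_{\cH^1_\xi}\,.
\]
Taking $2k$-th roots and letting $k\to\infty$, we get
$|\langle a,\phi\rangle|\leq\xi^{-1/2}\|a\|_{H^{-1}}$ almost surely. A countable dense set of
vectors $a$ gives the first claim. The formulas are immediate for factorized kernels, on which each
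$K_\ell$ acts in its own block of $k_p$ variables. They extend to \eqref{eq-dF} by dominated
convergence and \eqref{eq-sob}, since mollifying the kernel replaces $\phi$ by $J_\e\phi$, which tends to $\phi$
in $H^1$.
\end{proof}

Now let $\Gamma$ be an admissible solution on $[0,T]$, with de Finetti measures $\nu_t$.
By Lemma \ref{lm-dF}, they are all carried by one ball of $H^1$. Let $\tnu_t$ be the image
of $\nu_t$ under $\phi\mapsto v=U(-t)\phi$, and let
\[
 X(t,v):=-i\mu\,U(-t)f(U(t)v)\in L^2\,.
\]
We call a continuous function $G:[0,T]\times H^1\to\C$ a \emph{test function} if:
\begin{itemize}
\item the derivative $\partial_tG(t,v)$ and the real directional derivatives $d_vG(t,v)h$, $h\in H^1$,
exist and are jointly continuous in their arguments;
\item for $v$ in any bounded subset of $H^1$, the functions $G$ and $\partial_tG$ are bounded, and
$|d_vG(t,v)h|\leq C\|h\|_2$.
\end{itemize}
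By density, $d_vG(t,v)h$ then extends continuously to $[0,T]\times H^1\times L^2$. We put
\[
 \cL G(t,v):=\partial_tG(t,v)+d_vG(t,v)X(t,v)\,.
\]

\begin{lemma}\label{lm-chain}
For every test function $G$,
\begin{equation}\label{eq-chain}
 \int G(T,v)\,d\tnu_T-\int G(0,v)\,d\tnu_0=\int_0^T\!\!\int\cL G(t,v)\,d\tnu_t\,dt\,.
\end{equation}
\end{lemma}

\begin{proof}
Consider first a monomial
\begin{equation}\label{eq-mono}
 M(v)=\prod_{j=1}^k\langle a_j,v\rangle\prod_{j=1}^l\overline{\langle b_j,v\rangle}\,,
 \qquad a_j,b_j\in L^2\,.
\end{equation}
If $k\neq l$, both sides of \eqref{eq-chain} vanish by phase invariance. If $k=l\geq1$, then by
\eqref{eq-B}, the identity \eqref{eq-chain} is the matrix element of \eqref{eq-GP} between
$a_1\otimes\cdots\otimes a_k$ and $b_1\otimes\cdots\otimes b_k$. Constants are trivial. The same holds with any
$t\leq T$ in place of $T$, so the product rule gives \eqref{eq-chain} for $t^jM(v)$.

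Let $P_n$ replace $\widehat v$ by its mean on each dyadic cube of side $2^{-n}$ in
$[-n,n]^d$, and by zero elsewhere. This is an orthogonal projection of finite rank in $L^2$.
The $P_n$ are uniformly bounded on $H^1$, because the Fourier weight $1+|\omega|^2$ varies by a bounded
factor on each cube. They converge strongly to the identity in both $L^2$ and $H^1$, as one sees by first
taking $\widehat v$ continuous with compact support.

The function $G(t,P_nv)$ is a $C^1$ function of finitely many real variables. By the Weierstrass
theorem it is a $C^1$ limit of polynomials on compact boxes, and so it satisfies
\eqref{eq-chain}. As $n\to\infty$, we have $G(t,P_nv)\to G(t,v)$ and
\[
 \partial_tG(t,P_nv)+d_vG(t,P_nv)P_nX(t,v)\longrightarrow\cL G(t,v)\,,
\]
pointwise and boundedly on balls of $H^1$. Dominated convergence completes the proof.
\end{proof}

The same approximation shows that $t\mapsto\int F\,d\nu_t$ is measurable whenever $F$ is continuous
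on $H^1$ and bounded on balls. We abbreviate
\[
 \cI[F(\phi)]:=\int_0^T\!\!\int F(\phi)\,d\nu_t(\phi)\,dt\,.
\]
Below, constants $C$ may depend on $d,p,\mu,\xi_0,T,m$ and $\eta$, but not on $\e$.

\subsection{A space-time bound for increments}

Let $\Theta_\e$ be the Fourier multiplier with symbol $\min\{1,\e|\omega|\}$. It tends to zero
strongly on $L^2$. Hence, by dominated convergence,
\[
 \delta(\e):=\e+\cI\big[\,\|\Theta_\e f(\phi)\|_2\,\big]\longrightarrow0\qquad(\e\to0)\,.
\]

\begin{lemma}\label{lm-st}
If $Z$ is a Fourier multiplier whose symbol has modulus at most $\min\{1,\e|\omega|\}$, then
\[
 \cI\big[\,\|Z\phi\|_r^3\,\big]\leq C\,\e^2\,\delta(\e)\,,
\]
with $C$ independent of $Z$.
\end{lemma}

\begin{proof}
Let
\[
 G(t,v):=\int_t^T\|U(s)Zv\|_r^3\,ds\,.
\]
Then $G(T,v)=0$, and $\partial_tG(t,v)=-\|Z\phi\|_r^3$ for $\phi=U(t)v$.
The map $w\mapsto\|w\|_r^3$ is $C^1$ on $L^r$, with derivative of norm $3\|w\|_r^2$.
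Therefore \eqref{eq-str} and H\"older's inequality give $G(0,v)\leq C\|Zv\|_2^3$ and
\[
 |d_vG(t,v)h|\leq3\int_0^T\|U(s)Zv\|_r^2\,\|U(s)Zh\|_r\,ds\leq C\,\|Zv\|_2^2\,\|Zh\|_2\,.
\]
Since $H^1\subset L^r$, it follows that $G$ is a test function. As $Z$ commutes with the unitary
group $U$, Lemma \ref{lm-chain} yields
\[
 \cI\big[\,\|Z\phi\|_r^3\,\big]\leq C\int\|Z\phi\|_2^3\,d\nu_0
 +C\,\cI\big[\,\|Z\phi\|_2^2\,\|Zf(\phi)\|_2\,\big]\,.
\]
It remains to insert $\|Z\phi\|_2\leq\e\|\phi\|_{H^1}\leq C\e$ and
$\|Zf(\phi)\|_2\leq\|\Theta_\e f(\phi)\|_2$.
\end{proof}

\subsection{Proof of the conservation law}

\begin{proof}[Proof of \eqref{eq-cons}]
The functionals are finite by Lemma \ref{lm-dF}. Complex conjugation of the kernels reverses time, so
it is enough to compare the times $0$ and $T>0$. Since $J$ is smoothing,
\[
 G(t,v):=E(JU(t)v)^m
\]
is a test function. Write $\phi=U(t)v$, and
\[
 E'(\psi):=-\Delta\psi+\mu f(\psi)\,,\qquad Q:=Jf(\phi)-f(J\phi)\,.
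\]
Then $dE(\psi)h={\rm Re}\,\langle E'(\psi),h\rangle$, and
$i\Delta J\phi-i\mu Jf(\phi)=-iE'(J\phi)-i\mu Q$. Because
${\rm Re}\,\langle w,iw\rangle=0$ for $w=E'(J\phi)\in L^2$, we find
\[
 \cL G=m\,E(J\phi)^{m-1}\,{\rm Re}\,\langle E'(J\phi),-i\mu Q\rangle\,.
\]
The factor $E(J\phi)^{m-1}$ is bounded uniformly in $\e$. So Lemma \ref{lm-chain} gives
\begin{equation}\label{eq-flux}
 \Big|\int E(J\phi)^m\,d\nu_T-\int E(J\phi)^m\,d\nu_0\Big|\leq C\,(A_1+A_2)\,,
\end{equation}
where
\[
 A_1:=\cI\big[\,\|f(J\phi)\,Q\|_1\,\big]\,,\qquad A_2:=\cI\big[\,\|(\Delta J\phi)\,Q\|_1\,\big]\,.
\]
As $\e\to0$, the left side of \eqref{eq-flux} tends to
$|\bra\cK^{(m)}\ket_{\Gamma(T)}-\bra\cK^{(m)}\ket_{\Gamma(0)}|$, by \eqref{eq-moments} and
dominated convergence. We show that the right side tends to zero.

\noindent
\underline{\em Proof of $A_1\to0$.}
Both $Jf(\phi)$ and $f(J\phi)$ converge to $f(\phi)$ in $L^2$, boundedly on balls of $H^1$.
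The claim follows from the Cauchy-Schwarz inequality and dominated convergence.

\noindent
\underline{\em Proof of $A_2\to0$.}
For $|y|\leq1$, let
\[
 Z_y\phi:=\phi(\cdot-\e y)-J\phi\,,\qquad Z_*:=\e^2\Delta J\,.
\]
The symbols of these operators are $e^{-i\e y\cdot\omega}-\widehat\eta(\e\omega)$ and
$-|\e\omega|^2\widehat\eta(\e\omega)$, where $\widehat\eta(0)=1$. Both are bounded in modulus by
$C\min\{1,\e|\omega|\}$.

In $Q=\int\eta(y)\,[f(J\phi+Z_y\phi)-f(J\phi)]\,dy$, we expand the polynomial $f$ about $J\phi$.
The linear term drops out, because $\int\eta(y)Z_y\phi\,dy=0$. Thus, pointwise,
\[
 |Q|\leq C\int\eta(y)\,\big(|\phi(\cdot-\e y)|+|J\phi|\big)^{p-1}\,|Z_y\phi|^2\,dy\,.
\]
The factor with exponent $p-1$ is bounded in $L^6$, by \eqref{eq-sob}. Since
$\frac16+\frac3r=1$, the inequalities of H\"older and Young give
\[
 \|(\Delta J\phi)\,Q\|_1\leq C\e^{-2}\int\eta(y)\,\big(\|Z_*\phi\|_r^3+\|Z_y\phi\|_r^3\big)\,dy\,.
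\]
By Lemma \ref{lm-st}, $A_2\leq C\delta(\e)\to0$.
\end{proof}

\section{A priori energy bounds}\label{sec-apriori}

We write $\rho:=\|\phi\|_{H^1}^2$. On the unit sphere of $L^2$, we have $\rho\geq1$ and
\[
 2E=\rho+\frac{2\mu}{p+2}\|\phi\|_{p+2}^{p+2}\,.
\]
By \eqref{eq-moments}, $\|\Gamma(t)\|_{\frH^1_\xi}=\sum_{m\geq1}\int(\xi\rho)^m\,d\nu_t$.

\begin{proof}[End of the proof of Theorem \ref{thm-main}]
By Lemma \ref{lm-dF}, $\rho\leq1/\xi'$ holds $\nu_s$-almost surely. Hence \eqref{eq-GN} and
\eqref{eq-xi} give $2\xi|E|\leq\xi\Lambda\rho^\sigma\leq(\xi'\rho)^\sigma\leq\xi'\rho$.
Integrating the $m$-th powers against $\nu_s$ and summing, we obtain \eqref{eq-series} for $t=s$.
By \eqref{eq-cons}, its left side does not depend on $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-apriori}]
Under the conditions stated for \eqref{eq-sandwich}, we have $D\rho\leq2E$. This is obvious in
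case (a), and it follows from \eqref{eq-GN} in case (b), where necessarily $(d,p)=(1,2)$. Together with
\eqref{eq-cons}, it gives the first inequality in \eqref{eq-sandwich}. The second one is
\eqref{eq-series} in case (a), and it follows from $0\leq2E\leq\rho$ in case (b). In particular,
\eqref{eq-apriori} holds in case (a).

In case (b), with $\mu<0$ arbitrary, we use $\|\phi\|_4^4\leq\|\phi\|_\infty^2\leq\rho^{1/2}$. It gives
$2E\geq\rho-\frac12|\mu|\rho^{1/2}\geq\frac12\rho-\frac18\mu^2$, and therefore
\[
 \rho\leq4E+\tfrac14\mu^2\leq\big(2+\tfrac14\mu^2\big)\rho\,.
\]
By \eqref{eq-cons}, the integral of any polynomial in $E$ against $\nu_t$ is constant in time. Hence
$\int\rho^m\,d\nu_t\leq(2+\frac14\mu^2)^m\int\rho^m\,d\nu_0$, and \eqref{eq-apriori} follows.
\end{proof}

\section{Global well-posedness of solutions in $\cH^1_\xi$}\label{sec-gwp}

To construct solutions we use the standard subcritical theory of the NLS
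$i\partial_tu=-\Delta u+\mu f(u)$; see \cite[Chapters 4 and 6]{caz} and \cite[Chapter 3]{tao}.
In cases (a) and (b), it has a global flow $u(t)=\Phi_t\phi$ on $H^1$, which preserves the $L^2$
norm and commutes with phase rotations. On a compact interval $I$, and for $\phi$ in a ball of
$H^1$, the solution is bounded in $L^q(I;W^{1,b})$ for every Strichartz pair $(q,b)$.
The map $\phi\mapsto u\in C(I;H^1)$ is $C^1$, since $u$ is obtained in finitely many steps as the
fixed point of a polynomial contraction.

It follows that
\begin{equation}\label{eq-nls}
 \|u\|_{L^p(I;L^\infty)}+\|f(u)\|_{L^2(I;H^1)}\leq C\,,\qquad
 \|\Phi_t\phi-\Phi_t\psi\|_2\leq C\|\phi-\psi\|_2
\end{equation}
for $t\in I$ and $\phi,\psi$ in a ball of $H^1$. For the first bound, if $d\leq2$, use the pair with
$q=8$, for which $W^{1,b}\subset L^\infty$. If $d=3$, use the pairs $(\frac83,4)$ and
$(6,\frac{18}7)$, with $W^{1,4}\subset L^\infty$ and $W^{1,18/7}\subset L^{18}$.
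The second bound then follows from Gronwall's inequality.

\begin{proof}[Proof of Theorem \ref{thm-gwp}]
Let $\nu_0$ be the de Finetti measure of $\Gamma_0$.

\noindent
\underline{\em Existence.}
Following \cite{ct}, we set
\begin{equation}\label{eq-super}
 \gamma^{(k)}(t):=\int(|\Phi_t\phi\rangle\langle\Phi_t\phi|)^{\otimes k}\,d\nu_0(\phi)\,.
\end{equation}
By linearity, this is an admissible solution on every compact interval containing $0$. Theorem
\ref{thm-apriori} gives \eqref{eq-apriori} on $\R$. For each $t$, Lemma \ref{lm-dF} then gives
$\|\Phi_t\phi\|_{H^1}^2\leq1/\xi_*$ almost surely. So by \eqref{eq-B},
\[
 \|\opB^\pm\Gamma(t)\|_{\cH^1_\xi}\leq\sum_{k\geq1}k\,(\xi/\xi_*)^k\int\|f(\Phi_t\phi)\|_{H^1}\,d\nu_0\,.
\]
For $\xi<\xi_*$, this is locally square integrable in $t$, by \eqref{eq-nls}.

\noindent
\underline{\em Uniqueness.}
We use the method of characteristics, in the spirit of Spohn's treatment of the Vlasov hierarchy, \cite{sp}.
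Consider any admissible solution on $[0,T]$ with initial value $\Gamma_0$. For a monomial
\eqref{eq-mono}, let
\[
 G(t,v):=M(\Phi_{T-t}U(t)v)\,.
\]
The derivative $d_vG(t,v)h$ is jointly continuous, and by \eqref{eq-nls} it is bounded by
$C\|h\|_2$ on balls of $H^1$. For fixed $(t,v)$, the curve $v_s:=U(-t-s)\Phi_sU(t)v$ is continuous
in $H^1$, and $v_s=v+sX(t,v)+o(s)$ in $L^2$, by Duhamel's formula. Since $G(t+s,v_s)=G(t,v)$,
\[
 \frac{G(t+s,v)-G(t,v)}s=-\int_0^1d_vG\big(t+s,v+\theta(v_s-v)\big)\,\frac{v_s-v}s\,d\theta\,,
\]
which tends to $-d_vG(t,v)X(t,v)$ as $s\to0$. Thus $G$ is a test function with $\cL G=0$.
Lemma \ref{lm-chain} gives $\int M\,d\nu_T=\int M\circ\Phi_T\,d\nu_0$ for every monomial $M$,
which is \eqref{eq-super} at time $T$. Negative times follow by time reversal.
\end{proof}

\begin{remark}
The local theorem of \cite{cp1}, which is taken as given in \cite{cp}, implies that two solutions in
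$\cW^1(I,\xi)$ with the same initial value coincide, whether or not they are known to be positive
or admissible. The solution of Theorem \ref{thm-gwp} is therefore the one considered in
\cite[Theorem 3.5]{cp}, and it is unique in that class too.
\end{remark}

\end{document}
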